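\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Optimal Gevrey estimates for normal forms]{Optimal Gevrey estimates for normal forms of analytic vector fields with Jordan blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

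\begin{abstract}
We consider an analytic vector field near an equilibrium whose eigenvalues satisfy a Diophantine condition, resonances being allowed. It is known that, if the linear part $L$ is diagonalizable or nilpotent, then the field has a Gevrey normalization and can be put in normal form up to an exponentially small remainder.

We prove that this is true for every Jordan structure. The Gevrey order is $(1+\tau)\kappa(L)$, where $\tau$ is the Diophantine exponent and $\kappa(L)$ is a rational number, the value of a linear program built from the resonances and the sizes of the Jordan blocks. We also prove that, for generic nonlinearities, neither this order nor the corresponding exponent in the remainder can be improved when $L$ is similar to $-L$ and is not nilpotent. This covers all the non-nilpotent linear parts that occur on a center manifold. For instance, on a ball of radius $r$ the remainder is at most $C\exp(-cr^{-1/3})$ for the $0^2i\omega$ singularity and $C\exp(-cr^{-1/2})$ for the non-semisimple $1{:}1$ resonance, and both exponents are optimal.

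The upper bound comes from a Newton method on polydiscs whose radii tend to zero at different rates. The rates solve the linear program, and the solution of the dual program produces the divergence.
\end{abstract}

\maketitle

\section{Introduction}

The study of a vector field $X=L+f$ near an equilibrium, where $L$ is linear and $f=O(|x|^2)$, usually begins with a change of variables that removes as many terms of $f$ as possible. The series which remove all the nonresonant terms are in general divergent, so one stops at a finite order and keeps a remainder. How small this remainder can be made decides for how long the normal form describes the dynamics, and which effects are left beyond all orders.

The paper \cite{IL05} gave an answer when $L$ is diagonalizable. If the nonzero small divisors satisfy a Diophantine condition with exponent $\tau$, then a suitable truncation leaves a remainder $O(\exp(-cr^{-1/(1+\tau)}))$ on the ball of radius $r$. Correspondingly, the formal normalization is Gevrey of order $1+\tau$. The paper \cite{LS10} extended the theory to perturbations of quasihomogeneous vector fields, and \cite{Sto13} used it to construct smooth Gevrey conjugacies. For diagonal linear parts with one resonance, the interplay between small divisors and the Gevrey order is analyzed in \cite{BS07}.

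In bifurcation theory, however, multiple eigenvalues typically come with Jordan blocks, and much less is known in that case. The paper \cite{IL05} treats nilpotent $L$ with one block of size two or three, and \cite{BV12} treats all nilpotent $L$ by means of representations of $\mathfrak{sl}_2$. The note \cite{IL04} applies the semisimple theorem to the reversible $0^{2+}i\omega$ resonance in order to construct homoclinic orbits. The results of \cite{IL10,Jez11} on approximately invariant manifolds allow Jordan blocks only in the directions normal to the manifold. The general theorems of \cite{IL05,LS10} require that the inverse of the homological operator $[L,\cdot\,]$ grow polynomially with the degree. When a Jordan block coexists with nonzero eigenvalues, this inverse can grow factorially, even without small divisors (see Section~\ref{sec:preview}). Divergence caused by Jordan blocks is well documented in linearization problems \cite{Yoc95,DG02,YG08}; convergence under additional spectral conditions is proved in \cite{DG02,MS22}. As far as we know, it has remained open whether the theorem of Iooss and Lombardi holds for a general linear part, and with which exponent.

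In this paper we show that it holds for every linear part with Diophantine eigenvalues (Theorem~\ref{thm:main}). We also show that the exponent we obtain is the best possible one for a class of linear parts which includes all the non-nilpotent real matrices with purely imaginary spectrum (Theorem~\ref{thm:opt}).

The proof of the upper bound is a Newton method which doubles the order of normalization at each step, as in \cite{Bru71}. We estimate it on domains that shrink to a point, and we bound each Taylor coefficient at the step where it stops changing. This way of extracting Gevrey bounds from a Newton method is due to Bustamante and de la Llave \cite{BL20}; see also \cite{WZ22}. In our problem the shape of the domains has to degenerate too. It is classical that a diagonal rescaling makes the nilpotent part of $L$ small. We rescale further at each step, just enough to keep the nilpotent part and the resonant terms below the small divisors of that step. The rescalings define a quasihomogeneous grading, of the kind used in \cite{LS10}, and the choice of the best grading is a linear program. Duality for this program is what makes the lower bound match the upper bound.

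\subsection{A preview of the main results}\label{sec:preview}

A good example is the $0^2i\omega$ singularity,
\begin{equation}\label{eq:model}
L=x_2\partial_1+i\omega\,(x_3\partial_3-x_4\partial_4),\qquad \omega>0 .
\end{equation}
There are no small divisors. Nevertheless, every solution of $[L,U]=x_1^n\partial_4$ contains the term $(-1)^n n!\,(i\omega)^{-n-1}x_2^n\partial_4$. If such a loss were paid at every degree, one would only get bounds like $\exp(Cn^2\log n)$ for the terms of degree $n$ of the normalization. We will see that the true Gevrey order for \eqref{eq:model} is $3$.

In general, let $p_\mu$ be the size of the largest Jordan block of $L$ with eigenvalue $\mu$. We call a family of numbers $a_\mu\ge0$, indexed by the eigenvalues, \emph{admissible} if
\begin{equation}\label{eq:adm}
a_{\mu_1}+\dots+a_{\mu_q}\ \ge\ a_\mu+p_\mu
\qquad\text{whenever}\qquad \mu_1+\dots+\mu_q=\mu,\quad q\ge2 .
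\end{equation}
Here $\mu,\mu_1,\dots,\mu_q$ are eigenvalues, not necessarily distinct. We set
\begin{equation}\label{eq:kappa}
\kappa(L)=\min_{a\ \mathrm{admissible}}\ \max_\mu\ (a_\mu+p_\mu-1).
\end{equation}
Informally, our results say that the coefficients of degree $n$ of the normalization, and the remainder on the ball of radius $r$, are bounded respectively by
\[
C^n n^{sn}\qquad\text{and}\qquad C\exp(-cr^{-1/s}),\qquad\text{where } s=(1+\tau)\kappa(L),
\]
and that $s$ cannot be decreased if $L$ is similar to $-L$ and not nilpotent.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes the notation and discusses the number $\kappa(L)$. The results are stated in Section~\ref{sec:statement}. One step of the Newton method is described in Section~\ref{sec:step} and estimated in Section~\ref{sec:est}. In Section~\ref{sec:iter} we iterate and prove Theorem~\ref{thm:main}. Section~\ref{sec:opt} proves Theorem~\ref{thm:opt}. The Appendix computes the exponents for some classical singularities.

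\section{Preliminaries}\label{sec:prelim}

\subsection{Formal vector fields}

We write $|x|=\max_i|x_i|$ on $\C^d$ and $B_r=\{|x|<r\}$. For $k\in\N^d$, $\N=\{0,1,\dots\}$, we write $|k|=\sum k_i$. The standard basis of $\R^d$ is $e_1,\dots,e_d$, and $\one=(1,\dots,1)$.

All formal maps and vector fields $A=\sum A_{j,k}x^k\partial_j$ vanish at the origin, and matrices are identified with linear vector fields. We denote by $A^{[n]}$ the homogeneous part of degree $n$ and by $A^{[\le n]}$ the $n$-jet, and we set $\|A\|=\sum|A_{j,k}|$. The \emph{order} of $A$ is the lowest degree of its terms. We use the conventions
\[
\ad_AB=[A,B]=DB\,A-DA\,B,\qquad \Phi^*X=(D\Phi)^{-1}X\circ\Phi,\qquad \Phi_*=(\Phi^{-1})^* .
\]
If $U$ has order at least $2$ and $\varphi_U$ is its time-one map, then $\varphi_U^*X=e^{\ad_U}X$. A \emph{transformation} is a map $\Phi=\Id+O(|x|^2)$.

\subsection{The linear part}

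Let $L=S+N$ be the decomposition into semisimple and nilpotent parts. We work in linear coordinates in which $S=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$ and in which, on each Jordan block of size $q$, with variables numbered $x_1,\dots,x_q$,
\begin{equation}\label{eq:N}
N=\sum_{i=1}^{q-1}\sqrt{i(q-i)}\;x_{i+1}\partial_i .
\end{equation}
This is the normalization used in \cite{BV12}. The $i$-th variable of a block is said to have \emph{level} $i-1$, and $\ell\in\N^d$ is the vector of levels. We denote by $L^\dagger$ the conjugate transpose of $L$ in these coordinates. If $L$ comes from a real matrix, we choose the basis so that complex conjugation permutes its elements; \emph{real} then means invariant under this conjugation.

We have $[S,x^k\partial_j]=\delta(k,j)\,x^k\partial_j$, where $\delta(k,j)=k\cdot\lambda-\lambda_j$. A monomial is \emph{resonant} if $\delta(k,j)=0$, and $\Pi$ is the projection that keeps the resonant monomials. A vector field $A$ is resonant if $\Pi A=A$, and nonresonant if $\Pi A=0$. A formal transformation $\Phi$ \emph{normalizes} $X=L+f$ if $\Phi^*X$ is resonant, that is, in Poincar\'e--Dulac normal form.

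\begin{definition}\label{def:dioph}
Let $\gamma>0$, $\tau\ge0$. We say that $L$ is Diophantine of type $(\gamma,\tau)$ if
\[
|\delta(k,j)|\ge\gamma|k|^{-\tau}\qquad\text{whenever }|k|\ge2\text{ and }\delta(k,j)\ne0 .
\]
We denote by $\tau(L)\in[0,\infty]$ the infimum of the $\tau$ for which this holds with some $\gamma$.
\end{definition}

\subsection{Gevrey series}

\begin{definition}
Let $s\ge0$. A formal map or vector field $F$ is \emph{Gevrey-$s$} if there is $C$ such that $\|F^{[n]}\|\le C^nn^{sn}$ for all $n\ge1$.
\end{definition}

There are at most $d^{n+1}$ coefficients of degree $n$, so it is equivalent to ask for a bound of this form on each of them. We will use the following standard facts.

\begin{lemma}\label{lem:gevrey}
\begin{itemize}
\item[(i)] If $F$ is Gevrey-$s$, there are $c,C>0$ such that $\sum_{m=2}^n\|F^{[m]}\|r^m\le Cr^2$ for all $n\ge 2$ and $r\le cn^{-s}$.
\item[(ii)] Suppose that, for each large $n$, $F^{[\le n]}$ is the $n$-jet of a map which is holomorphic and bounded by $C$ on $B_{cn^{-s}}$, with $c,C$ independent of $n$. Then $F$ is Gevrey-$s$.
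\item[(iii)] If the transformations $\Phi,\Psi$ and the vector fields $A,U$ are Gevrey-$s$, and $U$ has order at least $2$, then $\Phi\circ\Psi$, $\Phi^*A$, $\Phi_*A$ and $\varphi_U$ are Gevrey-$s$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\|F^{[m]}\|\le C_0^mm^{sm}$, $m\le n$ and $r\le cn^{-s}$, then $\|F^{[m]}\|r^{m-2}\le C_0^2m^{2s}(cC_0)^{m-2}$. Taking $c=1/(2C_0)$ gives (i). Part (ii) is Cauchy's inequality.

For (iii), note that by (i) the $n$-jets of the data differ from their linear parts by $O(|x|^2)$ on $B_{cn^{-s}}$, uniformly in $n$. After decreasing $c$ independently of $n$, the compositions, inverses and time-one maps of these jets, as well as their derivatives, are therefore holomorphic and uniformly bounded on $B_{cn^{-s}}$. The $n$-jet of each object in (iii) depends only on the $n$-jets of the data, so (ii) applies.
\end{proof}

\subsection{Weights}

Let $\M$ be the set of pairs $\sigma=(k,j)$ such that $E_\sigma=x^k\partial_j$ either occurs in $N$ or is resonant with $|k|\ge2$. Put $v_\sigma=k-e_j$, so that $v_\sigma\cdot\lambda=0$. A \emph{weight} is a vector $w\in[0,\infty)^d$ such that
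\begin{equation}\label{eq:weight}
w\cdot v_\sigma\ge1\qquad\text{for all }\sigma\in\M .
\end{equation}
For each $j$, the set $\{k:|k|\ge2,\ \delta(k,j)=0\}$ has finitely many minimal elements for the componentwise order (Dickson's lemma). Let $\M_0\subset\M$ be the finite set formed by the corresponding pairs $(k,j)$ and by the monomials of $N$. Since $w\ge0$, it is enough to impose \eqref{eq:weight} for $\sigma\in\M_0$.

\begin{lemma}\label{lem:weights}
The number $\kappa(L)$ is the minimum of $\max_iw_i$ over all weights. It is rational, and
\begin{equation}\label{eq:kbounds}
p-1\ \le\ \kappa(L)\ \le\ p-1+\frac{p}{m-1}\ \le\ 2p-1 ,
\end{equation}
where $p=\max p_\mu$ and $m\in[2,\infty]$ is the lowest degree of a nonlinear resonant monomial.
\end{lemma}

\begin{proof}
The constant family $a_\mu=p/(m-1)$ is admissible. Hence the minimum in \eqref{eq:kappa} exists and satisfies \eqref{eq:kbounds}.

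Let $a$ be admissible and put $w_i=a_{\lambda_i}+\ell_i$. For the monomials of $N$ we have $w\cdot v_\sigma=1$. For the other elements of $\M$, \eqref{eq:adm} gives $w\cdot k\ge a_{\lambda_j}+p_{\lambda_j}\ge w_j+1$. Thus $w$ is a weight, and $\max w_i=\max(a_\mu+p_\mu-1)$.

Conversely, let $w$ be a weight and put $a_\mu=\min\{w_i:\lambda_i=\mu\}$. Along a Jordan block, $w$ increases by at least $1$ from each variable to the next. So there is $j$ with $\lambda_j=\mu$ and $w_j\ge a_\mu+p_\mu-1$. Given $\mu_1+\dots+\mu_q=\mu$, we apply \eqref{eq:weight} to $x_{i_1}\cdots x_{i_q}\partial_j$, where the indices $i_1,\dots,i_q$ realize $a_{\mu_1},\dots,a_{\mu_q}$, and we get \eqref{eq:adm}. Thus $a$ is admissible and $\max(a_\mu+p_\mu-1)\le\max w_i$.

Finally, $\kappa(L)$ is rational because it is the value of a finite linear program with integer data.
\end{proof}

From now on we write $\kappa=\kappa(L)$ and fix a weight $w$ with $\max w_i=\kappa$. We give the function $x^k$ the weight $w\cdot k$ and the vector field $x^k\partial_j$ the weight $w\cdot(k-e_j)$. If $V$ is a formal sum of multiples of the $E_\sigma$, $\sigma\in\M$, then the derivation $V$ and the operator $\ad_V$ raise weights by at least $1$. In particular, they are nilpotent on jets of any fixed order.

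\section{Statement of the main results}\label{sec:statement}

\subsection{Main Theorem}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $X=L+f$ be a germ of analytic vector field at $0\in\C^d$, with $f=O(|x|^2)$. Assume that $L$ is Diophantine of type $(\gamma,\tau)$, and let $s=(1+\tau)\kappa(L)$.
\begin{itemize}
\item[(A)] There are a Gevrey-$s$ transformation $\Phi$ and a Gevrey-$s$ vector field $Z$ of order at least $2$ such that
\[
\Phi^*X=L+Z,\qquad [S,Z]=[L^\dagger,Z]=0 .
\]
\item[(B)] If $s>0$, there are $c,C>0$ with the following property. For $r$ small and $n=\lfloor cr^{-1/s}\rfloor$, the polynomial $\Phi^{[\le n]}$ satisfies $|D\Phi^{[\le n]}-\Id|\le1/2$ on $B_r$, and
\[
\sup_{B_r}\big|(\Phi^{[\le n]})^*X-L-Z^{[\le n]}\big|\le C\exp(-cr^{-1/s}).
\]
\end{itemize}
If $X$ is real, then $\Phi$ and $Z$ are real.
\end{theorem}

\begin{remark}
The condition $[L^\dagger,Z]=0$ is the normal form condition of \cite{Bel79,ETBCI87}, which is the one used in \cite{IL05,BV12}. For diagonalizable $L$, \eqref{eq:kbounds} gives $s\le1+\tau$, and we recover the exponent of \cite{IL05}. If moreover there are no resonances, then $s=0$ and (A) is Siegel's linearization theorem. If there are no resonances but $N\neq0$, the linearization is Gevrey of order $(1+\tau)(p-1)$.
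\end{remark}

The main work in the proof of Theorem~\ref{thm:main} is the elimination of the nonresonant terms.

\begin{lemma}[Main Lemma]\label{lem:main}
Under the hypotheses of Theorem~\ref{thm:main}, there is a Gevrey-$s$ transformation $\Phi$ which normalizes $X$. It is real if $X$ is real.
\end{lemma}

\subsection{Optimality of the exponents}

To make the optimality statement as strong as possible, we allow changes of variables which are not polynomial, and we only ask for the Poincar\'e--Dulac condition.

\begin{definition}\label{def:exponent}
We say that $X$ \emph{can be normalized with exponent $b>0$} if there are $c,C>0$ such that the following holds for all small $r$. There is a transformation $\Phi_r$, holomorphic on $B_r$ and with $|D\Phi_r-\Id|\le1/2$ there, such that $\Phi_r^*X=Y_r+R_r$, where $Y_r$ is holomorphic and resonant and $\sup_{B_r}|R_r|\le C\exp(-cr^{-b})$.
\end{definition}

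Let $\B$ be the Banach space of vector fields $f$ of order at least $2$ with $\|f\|<\infty$. If $L$ is real, let $\B_\R$ be the real Banach space of its real elements.

\begin{theorem}\label{thm:opt}
Assume that $L$ satisfies one of the following hypotheses.
\begin{itemize}
\item[\textbf{H1}] $L$ is similar to $-L$ and is not nilpotent.
\item[\textbf{H2}] There are no nonlinear resonant monomials, $p_\mu=p\ge2$ for all eigenvalues $\mu$, and $0$ is in the convex hull of the eigenvalues.
\end{itemize}
Let $s(L)=(1+\tau(L))\kappa(L)$. Then, for all $f$ in a residual subset of $\B$:
\begin{itemize}
\item[(A)] No transformation which normalizes $L+f$ is Gevrey-$s'$ with $s'<s(L)$.
\item[(B)] If $\tau(L)<\infty$, then $L+f$ cannot be normalized with any exponent $b>1/s(L)$.
\end{itemize}
If $L$ is real, the same holds in $\B_\R$.
\end{theorem}

\begin{remark}
Hypothesis \textbf{H1} holds for every non-nilpotent matrix which is real with purely imaginary spectrum, or Hamiltonian, or reversible. For such $L$, Theorems~\ref{thm:main} and~\ref{thm:opt} show that all analytic perturbations have a Gevrey normalization if and only if $\tau(L)<\infty$. In that case, for generic $f$, the infimum of the possible Gevrey orders is $s(L)$ and the supremum of the possible exponents is $1/s(L)$. Both are attained if the Diophantine condition holds with $\tau=\tau(L)$.
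\end{remark}

\begin{remark}
Theorem~\ref{thm:opt} concerns the transformations and the remainder, and not the growth of the normal form itself. Genericity is meant among all vector fields, and not within the Hamiltonian or reversible ones. Some hypothesis on $L$ is needed: in the Poincar\'e domain the normalization converges, and for nilpotent $L$ the order $1$ is enough \cite{BV12}.
\end{remark}

\section{Iterative step of the Newton method}\label{sec:step}

This section is purely formal and uses no Diophantine condition. We say that $X$ is \emph{normalized to degree $n$} if
\begin{equation}\label{eq:SVR}
X=S+V+R,
\end{equation}
where $V$ is a resonant polynomial of degree at most $n$ with linear part $N$, and $R$ has order at least $n+1$. The field $L+f$ is normalized to degree $1$, with $V=N$ and $R=f$.

\subsection{The homological equation}

Let $\mathcal F_n$ be the space of nonresonant polynomial vector fields whose terms have degrees in $(n,2n]$. Since $V$ commutes with $S$, the operator $\mathcal V U=[V,U]^{[\le2n]}$ maps $\mathcal F_n$ to itself. We consider the equation
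\begin{equation}\label{eq:hom}
(\ad_S+\mathcal V)\,U=(\Id-\Pi)R^{[\le2n]},\qquad U\in\mathcal F_n .
\end{equation}
On $\mathcal F_n$ the operator $\ad_S$ is diagonal and invertible, and $\ad_S^{-1}\mathcal V$ is nilpotent because it raises weights. Hence \eqref{eq:hom} has a unique solution, given by the finite sum
\begin{equation}\label{eq:neumann}
U=\sum_{i\ge0}(-\ad_S^{-1}\mathcal V)^i\,\ad_S^{-1}(\Id-\Pi)R^{[\le2n]} .
\end{equation}

\subsection{Algorithm for the iterative step}

\begin{algorithm}\label{algo}
Given $X$ as in \eqref{eq:SVR}:
\begin{itemize}
\item[(1)] compute $U$ from \eqref{eq:neumann};
\item[(2)] set $X_+=\varphi_U^*X=e^{\ad_U}X$;
\item[(3)] set $V_+=V+\Pi R^{[\le2n]}$ and $R_+=X_+-S-V_+$.
\end{itemize}
\end{algorithm}

The operator $\ad_U$ raises the order by at least $n$. Therefore $[U,R]$ and the fields $\ad_U^iX$, $i\ge2$, have order at least $2n+1$, and
\[
X_+^{[\le2n]}=S+V+R^{[\le2n]}-(\ad_S+\mathcal V)U=S+V_+ .
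\]
Thus $X_+=S+V_++R_+$ is normalized to degree $2n$.

Starting from $X_0=L+f$, we obtain fields $X_h=S+V_h+R_h$ normalized to degree $n_h=2^h$, generators $U_h$, and transformations
\[
\Phi_0=\Id,\qquad \Phi_{h+1}=\Phi_h\circ\varphi_{U_h},\qquad \Phi_h^*X_0=X_h .
\]
Since $U_h$ has order larger than $n_h$, there is a formal transformation $\Phi$ with
\begin{equation}\label{eq:stable}
\Phi^{[\le n_h]}=\Phi_h^{[\le n_h]}\qquad\text{for all }h,
\end{equation}
and $\Phi$ normalizes $X_0$. By \eqref{eq:neumann}, each coefficient of $\Phi$ is a polynomial in finitely many coefficients of $f$. If $L$ is real, all the operations commute with conjugation, so $\Phi$ is real when $f$ is.

\begin{remark}
On $\mathcal F_n$ the operator $\ad_S^{-1}$ is a polynomial in $\ad_S$, and so is $\Pi$ on jets of a fixed order. Hence, if $X$ is Hamiltonian for a constant symplectic form, or divergence free, then so are all the $U_h$. In these cases $\Phi$ is symplectic, respectively volume preserving.
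\end{remark}

\section{Estimates for the iterative step}\label{sec:est}

\subsection{Norms adapted to the weight}

For $0<r,\eta\le1$, let $P(r,\eta)$ be the open polydisc with radii $\rho_i=r\eta^{w_i}$, and let
\[
\|A\|_{r,\eta}=\sum_{j,k}|A_{j,k}|\frac{\rho^k}{\rho_j}=\sum_{j,k}|A_{j,k}|\,r^{|k|-1}\eta^{\,w\cdot(k-e_j)} .
\]
Then $|A_j|\le\rho_j\|A\|_{r,\eta}$ on $P(r,\eta)$, and $\|S\|_{r,\eta}=\|S\|$. The identity
$[x^k\partial_i,x^l\partial_j]=l_i\,x^{k+l-e_i}\partial_j-k_j\,x^{k+l-e_j}\partial_i$
shows that, for polynomial vector fields,
\begin{equation}\label{eq:bracket}
\|[A,B]\|_{r,\eta}\le(\deg A+\deg B)\,\|A\|_{r,\eta}\|B\|_{r,\eta}.
\end{equation}
Let $r'\le r$ and $\eta'\le\eta$. If $V$ is a combination of the $E_\sigma$, $\sigma\in\M$, then \eqref{eq:weight} gives
\begin{equation}\label{eq:shrinkV}
\|V\|_{r',\eta'}\le\frac{\eta'}{\eta}\,\|V\|_{r,\eta}.
\end{equation}
Every monomial vector field has weight at least $-\kappa$. So, if $R$ has order at least $n+1$,
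\begin{equation}\label{eq:shrinkR}
\|R\|_{r',\eta'}\le\Big(\frac{r'}{r}\Big)^{n}\Big(\frac{\eta}{\eta'}\Big)^{\kappa}\|R\|_{r,\eta}.
\end{equation}

\subsection{Estimates for the correction and for the new vector field}

\begin{lemma}\label{lem:step}
Let $L$ be Diophantine of type $(\gamma,\tau)$, let $X=S+V+R$ be normalized to degree $n$, and assume that
\begin{equation}\label{eq:small}
\|V\|_{r,\eta}+\|R\|_{r,\eta}\le\frac{\gamma}{16\,n\,(2n)^\tau}.
\end{equation}
Put $r'=2^{-1/n}r$. Then the output of Algorithm~\ref{algo} satisfies:
\begin{itemize}
\item[(i)] $\|U\|_{r,\eta}\le1/(8n)$;
\item[(ii)] $\varphi_U$ maps $P(r',\eta)$ holomorphically into $P(r,\eta)$;
\item[(iii)] $\|X_+\|_{r',\eta}\le2\|X\|_{r,\eta}$.
\end{itemize}
\end{lemma}

\begin{proof}
On $\mathcal F_n$, the norm of $\ad_S^{-1}$ is at most $(2n)^\tau/\gamma$. By \eqref{eq:bracket}, the norm of $\mathcal V$ is at most $3n\|V\|_{r,\eta}$. So $\ad_S^{-1}\mathcal V$ has norm less than $1/2$, and \eqref{eq:neumann} gives $\|U\|_{r,\eta}\le2\gamma^{-1}(2n)^\tau\|R\|_{r,\eta}\le1/(8n)$.

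On $P(r,\eta)$ we have $|U_j|\le\rho_j/(8n)$, while $2^{-1/n}\le1-1/(2n)$. Hence an orbit of $U$ that starts in $P(r',\eta)$ stays in $P(r,\eta)$ up to time $1$. This proves (ii).

Let $A$ be homogeneous of degree $m\ge1$. The degree of $\ad_U^{i-1}A$ is at most $m+2n(i-1)$. Using \eqref{eq:bracket}, the binomial series and $2n\|U\|_{r,\eta}\le1/4$, we get
\begin{align*}
\|e^{\ad_U}A\|_{r,\eta}
&\le\|A\|_{r,\eta}\sum_{l\ge0}\frac{\|U\|_{r,\eta}^l}{l!}\prod_{i=1}^l(m+2ni)
=\|A\|_{r,\eta}\big(1-2n\|U\|_{r,\eta}\big)^{-1-\frac m{2n}}\\
&\le(4/3)^{1+\frac m{2n}}\|A\|_{r,\eta}\le2\cdot2^{(m-1)/n}\|A\|_{r,\eta}.
\end{align*}
All the terms of $e^{\ad_U}A$ have degree at least $m$, so replacing $r$ by $r'$ gains a factor $2^{-(m-1)/n}$. Summing over the homogeneous parts of $X$ gives (iii).
\end{proof}

\section{Iteration of the Newton method}\label{sec:iter}

\subsection{The choice of the domains}

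Assume the hypotheses of Theorem~\ref{thm:main}. We define $\alpha$, $K$, $\eta_0$ and $\beta$ by
\[
\alpha=1+\|N\|,\qquad K=2(\|S\|+\alpha),\qquad
\eta_0=\min\Big\{1,\frac{\gamma}{2^{\tau+4}\alpha}\Big\},\qquad
2^\beta=\frac{2^{3+\tau+s}K}{\eta_0}.
\]
Since $f$ is analytic and has order at least $2$, we can fix $r_0\le1$ with $\|f\|_{r_0,\eta_0}\le\eta_0/2$. Recalling that $n_h=2^h$, we set
\[
\eta_h=\eta_0\,n_h^{-(1+\tau)},\qquad r_h'=2^{-1/n_h}r_h,\qquad r_{h+1}=2^{-\beta(h+1)/(2n_h)}\,r_h' .
\]
Because $\sum(h+1)2^{-h}<\infty$, the $r_h$ decrease to a limit $r_\infty>0$. On the other hand, $\eta_h\to0$. We abbreviate $\|\cdot\|_h=\|\cdot\|_{r_h,\eta_h}$ and $P_h=P(r_h,\eta_h)$.

\begin{lemma}\label{lem:induction}
For all $h\ge0$:
\begin{itemize}
\item[$(1;h)$] $\|V_h\|_h\le(\alpha-2^{-h})\,\eta_h$;
\item[$(2;h)$] $\|R_h\|_h\le2^{-h-1}\eta_h$;
\item[$(3;h)$] $\Phi_h$ maps $P_h$ holomorphically into $P_0$.
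\end{itemize}
\end{lemma}

\begin{proof}
The case $h=0$ follows from \eqref{eq:shrinkV} and the choice of $r_0$. Assume the three properties for some $h$. Then
\[
\|V_h\|_h+\|R_h\|_h\le(\alpha-2^{-h-1})\eta_h\le\frac{\gamma}{16\,n_h(2n_h)^\tau},
\]
so Lemma~\ref{lem:step} applies. The first inequality also bounds $\|V_{h+1}\|_h$, and then \eqref{eq:shrinkV} gives $(1;h+1)$.

The field $R_{h+1}$ is the part of $X_{h+1}$ of degree larger than $2n_h$. By Lemma~\ref{lem:step}(iii), $\|R_{h+1}\|_{r_h',\eta_h}\le2\|X_h\|_h\le K$. Since $(\eta_h/\eta_{h+1})^\kappa=2^s$ and $2^{s+1}K/\eta_0\ge1$, inequality \eqref{eq:shrinkR} gives
\[
\|R_{h+1}\|_{h+1}\le2^{-\beta(h+1)}\,2^sK\le\tfrac12\eta_0\,2^{-(2+\tau)(h+1)}=2^{-h-2}\eta_{h+1}.
\]
This is $(2;h+1)$. Finally, $P_{h+1}\subset P(r_h',\eta_h)$ because $w\ge0$, so $(3;h+1)$ follows from Lemma~\ref{lem:step}(ii).
\end{proof}

\subsection{Proof of the Main Lemma}

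Given $n\ge2$, choose $h$ with $n\le n_h<2n$. The radii of $P_h$ are at least
\[
r_\infty\eta_h^\kappa\ge r_\infty\eta_0^\kappa\,(2n)^{-s}.
\]
By $(3;h)$, $\Phi_h$ is holomorphic and bounded by $1$ on $P_h$. By \eqref{eq:stable}, it has the same $n$-jet as $\Phi$. Lemma~\ref{lem:gevrey}(ii) shows that $\Phi$ is Gevrey-$s$. Reality was checked in Section~\ref{sec:step}. \qed

\subsection{Normalization of the resonant terms}

It remains to achieve $[L^\dagger,Z]=0$. We show that this does not increase the Gevrey order. The scalar product below is the one in \cite{IL05}, and the use of $\mathfrak{sl}_2$ to bound the inverse of $\ad_N$ is taken from \cite{BV12}.

\begin{proposition}\label{prop:bel}
Let $s\ge1$, and let $Z$ be a resonant Gevrey-$s$ vector field of order at least $2$. There is a resonant Gevrey-$s$ vector field $U$ of order at least $2$ such that $\varphi_U^*(L+Z)=L+\widetilde Z$ with $[S,\widetilde Z]=[N^\dagger,\widetilde Z]=0$. If $L$ and $Z$ are real, so is $U$.
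\end{proposition}

\begin{proof}
On homogeneous polynomials and vector fields of degree $m$ we use the Hermitian norms
\[
|P|_F^2=\sum_k\frac{k!}{m!}|P_k|^2,\qquad |A|_F^2=\sum_j|A_j|_F^2 .
\]
These are the Hilbert--Schmidt norms of the associated symmetric tensors. Hence they are invariant under unitary changes of variables. Also $|PP'|_F\le|P|_F|P'|_F$, because symmetrization is an orthogonal projection. A direct computation gives $\sum_i|\partial_iP|_F^2=m^2|P|_F^2$. By the Cauchy--Schwarz inequality, \eqref{eq:bracket} therefore holds for $|\cdot|_F$ and homogeneous fields. Note also that $d^{-m/2}|A_{j,k}|\le|A|_F\le\|A\|$.

By unitary invariance, $\ad_M$ is skew-adjoint if the matrix $M$ is. By linearity, the adjoint of $\ad_N$ is $\ad_{N^\dagger}$. Both operators preserve the space $\mathcal H_m$ of resonant homogeneous fields of degree $m$. By \eqref{eq:N}, the matrices $N$, $N^\dagger$ and $NN^\dagger-N^\dagger N$ satisfy the standard relations of $\mathfrak{sl}_2$, and $M\mapsto-\ad_M$ is a representation. Consequently the eigenvalues of $\ad_N\ad_{N^\dagger}$ on $\mathcal H_m$ are nonnegative integers, and $\ad_N$ has a right inverse $G:\ad_N\mathcal H_m\to(\ker\ad_N)^\perp\subset\mathcal H_m$ of norm at most $1$. Let $Q$ be the orthogonal projection of $\mathcal H_m$ onto $\ad_N\mathcal H_m$. Its kernel is $\mathcal H_m\cap\ker\ad_{N^\dagger}$. We let $G$ and $Q$ act degree by degree.

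We look for $U=GT$, where $T=QT$ is resonant of order at least $2$. Since $[U,S]=0$ and $[U,N]=-T$,
\[
e^{\ad_U}(L+Z)=L-T+F(T),\qquad F(T)=e^{\ad_U}Z-\sum_{i\ge1}\frac{\ad_U^iT}{(i+1)!}.
\]
So it suffices to solve $T=QF(T)$. Now $F(T)^{[\le n]}$ depends only on $T^{[\le n-1]}$. Hence there is a unique formal solution, and its $n$-jet is obtained by iterating $QF$ finitely many times starting from $0$. By uniqueness it is real when the data are.

Fix $n\ge2$, let $r=cn^{-s}$, and give the $n$-jets the norm $|A|_{(n)}=\sum_{m=2}^n|A^{[m]}|_Fr^{m-1}$. By Lemma~\ref{lem:gevrey}(i) and $s\ge1$, we can choose $c$ independent of $n$ so that $\varepsilon:=|Z|_{(n)}\le1/(16n)$. If $|T|_{(n)}\le2\varepsilon$, then $\ad_U$ has norm at most $4n\varepsilon\le1/4$ on these jets, and
\[
|QF(T)|_{(n)}\le e^{1/4}\varepsilon+2\varepsilon\sum_{i\ge1}\frac{4^{-i}}{(i+1)!}\le2\varepsilon .
\]
Thus the solution satisfies $|U|_{(n)}\le|T|_{(n)}\le1$. In particular $|U^{[n]}|_F\le(n^s/c)^{n-1}$ for every $n$, and $U$ is Gevrey-$s$.
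\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemmas~\ref{lem:main} and~\ref{lem:gevrey}(iii), a Gevrey-$s$ transformation takes $X$ to $L+Z$, with $Z$ resonant and Gevrey-$s$. A resonant field also commutes with $S^\dagger$, because the eigenvalues of $\ad_{S^\dagger}$ are the $\overline{\delta(k,j)}$. This proves (A) if $N=0$. If $N\ne0$, then $s\ge\kappa\ge1$ by \eqref{eq:kbounds}, and we compose with the transformation of Proposition~\ref{prop:bel}.

To prove (B), let $\varrho_n=c_1n^{-s}$. If $c_1$ is small, Lemma~\ref{lem:gevrey}(i) and Cauchy's inequality show that $|D\Phi^{[\le n]}-\Id|\le1/2$ on $B_{\varrho_n}$ for all $n\ge2$. They also show that
\[
\mathcal R_n=(\Phi^{[\le n]})^*X-L-Z^{[\le n]}
\]
is holomorphic on $B_{\varrho_n}$ and bounded there by a constant $C$ independent of $n$. It has order at least $n+1$, so the Schwarz lemma gives $|\mathcal R_n(x)|\le C(|x|/\varrho_n)^{n+1}$. Take $c=(c_1/e)^{1/s}$ and $n=\lfloor cr^{-1/s}\rfloor$. Then $r\le\varrho_n/e$, and on $B_r$ we obtain $|\mathcal R_n|\le Ce^{-(n+1)}\le C\exp(-cr^{-1/s})$. \qed

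\section{Optimality of the exponents}\label{sec:opt}

Normalizing transformations are not unique, so we study an object which does not depend on their choice. We first show that Gevrey bounds for this object on a non-meager set of nonlinearities imply uniform bounds, and hence bounds for its derivatives with respect to $f$. We then exhibit derivatives which violate them.

\subsection{The semisimple part of a vector field}

If $\Phi$ normalizes $X=L+f$, we set $\Sigma(f)=\Phi_*S$. This is the semisimple part in the Jordan decomposition of $X$; see \cite{Mar81}.

\begin{lemma}\label{lem:sigma}
The formal vector field $\Sigma(f)$ does not depend on $\Phi$. It commutes with $X$, it equals $S$ when $f$ is resonant, and it transforms like $X$ under transformations and dilations. Moreover, $\Sigma(f)^{[n]}$ is a polynomial of degree less than $n$ in the coefficients of $f^{[\le n]}$.
\end{lemma}

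\begin{proof}
Write $\Phi^*X=S+V$. As derivations on the $n$-jets of functions, $S$ is diagonal, $V$ is nilpotent, and they commute. So $\Phi_*S$ acts on $n$-jets as the semisimple part of the operator defined by $X$. This characterizes $\Sigma(f)^{[\le n]}$ in terms of $X^{[\le n]}$, and gives all the claims except the last one. Using the transformation of Section~\ref{sec:step}, we see that $\Sigma(f)^{[n]}$ is a polynomial in $f$. The dilation by $t$ multiplies $f_{j,k}$ by $t^{|k|-1}$ and $\Sigma(f)^{[n]}$ by $t^{n-1}$, so this polynomial has degree at most $n-1$.
\end{proof}

The next lemma is a Gevrey version of an argument of Ilyashenko \cite{Ily79} and P\'erez-Marco \cite{PM01}.

\begin{lemma}\label{lem:baire}
Suppose that the set of $f$ for which $\Sigma(f)$ is Gevrey-$s'$ is not meager in $\B$, or that $L$ is real and this set is not meager in $\B_\R$. Then for every $M$ there is $C$ such that
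\begin{equation}\label{eq:uniform}
\|\Sigma(f)^{[n]}\|\le C^nn^{s'n}\qquad\text{for all }n\ge1\text{ and all }f\in\B\text{ with }\|f\|\le M .
\end{equation}
\end{lemma}

\begin{proof}
Let $\B'$ be the space, $\B$ or $\B_\R$, in which the hypothesis holds. The set in question is the union over $C_0\in\N$ of the closed sets $\{f\in\B':\|\Sigma(f)^{[n]}\|\le C_0^nn^{s'n}\text{ for all }n\}$. Hence one of them contains a ball of $\B'$, with center $f_0$.

Any $f\in\B$ with $\|f\|\le M$ can be written as $f_0+g_1+ig_2$, with $g_1,g_2\in\B'$ of norm at most $M+\|f_0\|$. Each coefficient of $\Sigma(f_0+t_1g_1+t_2g_2)^{[n]}$ is a polynomial of degree at most $n$ in $(t_1,t_2)$. It is bounded by $C_0^nn^{s'n}$ on a real square $[-t_0,t_0]^2$, with $t_0>0$ independent of $f$ and $n$. By Bernstein's inequality, a polynomial of degree at most $n$ which is bounded by $1$ on $[-t_0,t_0]$ is bounded by $(1+2|t|/t_0)^n$ at $t\in\C$. We apply this in each variable and take $(t_1,t_2)=(1,i)$.
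\end{proof}

\begin{lemma}\label{lem:derivative}
Assume that \eqref{eq:uniform} holds for every $M$. Let $Z,g\in\B$, where $Z$ is resonant and $[S,g]=\delta g$ with $\delta\ne0$. Put $V=N+Z$ and
\begin{equation}\label{eq:W}
W=\sum_{J\ge0}(-\delta)^{-J}\ad_V^J\,g .
\end{equation}
Then $\|W^{[n]}\|\le C^nn^{s'n}$ for all $n$. The constant $C$ is uniform for $Z,g$ in a bounded subset of $\B$, and does not depend on $\delta$.
\end{lemma}

\begin{proof}
Let $\dot\Sigma$ be the derivative of $\Sigma(Z+tg)$ at $t=0$. By \eqref{eq:uniform} and Cauchy's inequality on $|t|\le1$, it satisfies the stated bound. Differentiating $[S+V+tg,\Sigma(Z+tg)]=0$ and using $\Sigma(Z)=S$, we get $[S+V,\dot\Sigma]=\delta g$. So the part $\dot\Sigma_\delta$ of $\dot\Sigma$ formed by the monomials with $\delta(k,j)=\delta$ solves $(\delta+\ad_V)\dot\Sigma_\delta=\delta g$. Since $\ad_V$ is nilpotent on jets, $\dot\Sigma_\delta=W$.
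\end{proof}

\subsection{The dual linear program}

Assume \textbf{H1}. The Jordan blocks for $\mu$ and $-\mu$ have the same sizes. Hence there is an involution $i\mapsto\bar\imath$ of the indices which preserves $N$ and satisfies $\lambda_{\bar\imath}=-\lambda_i$. It preserves $\M_0$, and every vector fixed by it is orthogonal to $\lambda$. In particular $\one\cdot\lambda=0$. The monomial $x_i^2x_{\bar\imath}\partial_i$ is resonant, so $\kappa>0$.

\begin{lemma}\label{lem:dual}
Assume \textbf{H1}. There are $u,z\in\N^d$, $z\neq0$, and $y_\sigma\in\N$, $\sigma\in\M_0$, such that
\[
u+\sum_\sigma y_\sigma v_\sigma=z,\qquad \sum_\sigma y_\sigma=\kappa|z|,\qquad u\cdot\lambda=0 .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:weights}, $\kappa$ is the minimum of $t$ under the constraints $0\le w_i\le t$ and $v_\sigma\cdot w\ge1$, $\sigma\in\M_0$. By the duality theorem of linear programming \cite{Sch86},
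\[
\kappa=\max\Big\{\sum_\sigma y_\sigma\ :\ y\ge0,\ \ z\ge0,\ \ \sum_iz_i=1,\ \ \sum_\sigma y_\sigma v_\sigma\le z\Big\},
\]
and the maximum is attained at a rational point $(y,z)$. The involution maps maximizers to maximizers. Averaging, we can assume that it fixes $z$, so that $z\cdot\lambda=0$. Then $u=z-\sum y_\sigma v_\sigma$ satisfies $u\ge0$ and $u\cdot\lambda=0$. It remains to clear denominators.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:opt}(A)}

We will prove the following statement.

\begin{proposition}\label{prop:meager}
Assume \textbf{H1} or \textbf{H2}, and let $0\le s'<s(L)$. The set of $f$ for which $\Sigma(f)$ is Gevrey-$s'$ is meager in $\B$, and also in $\B_\R$ if $L$ is real.
\end{proposition}

The residual set in Theorem~\ref{thm:opt} is the complement of the union of these sets over the rational $s'<s(L)$. If a normalizing transformation is Gevrey-$s'$, then so is $\Sigma(f)$, by Lemma~\ref{lem:gevrey}(iii). Thus Proposition~\ref{prop:meager} implies (A).

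\begin{proof}[Proof of Proposition~\ref{prop:meager}]
Suppose that the set is not meager. By Lemma~\ref{lem:baire}, we can use Lemma~\ref{lem:derivative}. Let $t=0$ if $\tau(L)=0$, and let $0<t<\tau(L)$ be arbitrary otherwise. To reach a contradiction it suffices to prove
\begin{equation}\label{eq:goal}
s'\ge(1+t)\kappa .
\end{equation}
If $t>0$, the definition of $\tau(L)$ gives infinitely many pairs $(k,j)$ with $0<|\delta(k,j)|\le|k|^{-t}$.

\smallskip
\emph{Case \textbf{H1}.} There are a constant $C_1$ and infinitely many $k\in\N^d$ such that
\begin{equation}\label{eq:smalldiv}
0<|k\cdot\lambda|\le C_1|k|^{-t}.
\end{equation}
For $t>0$ this follows from $\delta(k,j)=(k+e_{\bar\jmath})\cdot\lambda$. For $t=0$ we add to $e_i$, where $\lambda_i\ne0$, any positive multiple of $\one$.

Take $u,z,y$ from Lemma~\ref{lem:dual} and put $J_0=\sum y_\sigma=\kappa|z|$. Fix an integer $\nu\ge1$. For $k$ as in \eqref{eq:smalldiv}, let $q=|k|$, $\delta=k\cdot\lambda$, and
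\[
A=k+\nu q\,u+(q+J_0)\one,\qquad B=k+\nu q\,z+(q+J_0)\one .
\]
Note that $A\cdot\lambda=\delta$. Let $\M_1\subset\M_0$ be the set of nonlinear monomials in $\M_0$. We apply Lemma~\ref{lem:derivative} to
\[
Z=\sum_{\sigma\in\M_1}\zeta_\sigma E_\sigma\quad(|\zeta_\sigma|\le1),\qquad g=x^AS .
\]
These fields stay in a bounded subset of $\B$, and $[S,g]=\delta g$. (Perturbations proportional to $S$ also appear in the divergence example of \cite[Section~2]{Sto13}.) Since $[V,S]=0$, we have $\ad_V(\phi S)=(V\phi)S$ for every function $\phi$. Hence
\[
W=\psi S,\qquad \psi=\sum_{J\ge0}(-\delta)^{-J}V^Jx^A .
\]
Let $\Gamma$ be the coefficient of $x^B\prod_{\sigma\in\M_1}\zeta_\sigma^{\nu qy_\sigma}$ in $\psi$. Because $S\ne0$, Lemma~\ref{lem:derivative} and Cauchy's inequality in $\zeta$ give
\begin{equation}\label{eq:upperG}
|\Gamma|\le C^nn^{s'n},\qquad n=|B|+1=q(\nu|z|+d+1)+dJ_0+1,
\end{equation}
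with $C$ independent of $k$.

We now bound $\Gamma$ from below. Expanding $V^Jx^A$, we obtain one term for each word $\sigma_1\cdots\sigma_J$ in the alphabet $\M_0$. Since $E_\sigma x^l=l_j\,x^{l+v_\sigma}$ for $\sigma=(\cdot,j)$, this term is a nonnegative multiple of $x^{A+\sum v_{\sigma_i}}\prod_{\sigma_i\in\M_1}\zeta_{\sigma_i}$. A word which contributes to $\Gamma$ contains each $\sigma\in\M_1$ exactly $\nu qy_\sigma$ times. Each monomial of $N$ has $\ell\cdot v_\sigma=1$, so the number of remaining letters is determined by $\ell\cdot(B-A)$. Therefore all the words which contribute to $\Gamma$ have the same length, and there are no cancellations among them.

Choose a word of length $J_0$ which contains each $\sigma\in\M_0$ exactly $y_\sigma$ times, and repeat it $\nu q$ times. After $i$ repetitions the exponent of $x$ is
\[
k+(\nu q-i)\,u+i\,z+(q+J_0)\one .
\]
So the final exponent is $B$. Each letter lowers each entry of the exponent by at most $1$, so all entries remain at least $q$ throughout. The coefficients in \eqref{eq:N} are at least $1$. Hence each letter contributes a factor at least $q$, and
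\begin{equation}\label{eq:lowerG}
|\Gamma|\ge\big(q/|\delta|\big)^{\nu qJ_0}\ge\big(q^{1+t}/C_1\big)^{\nu q\kappa|z|}.
\end{equation}
We take logarithms in \eqref{eq:upperG} and \eqref{eq:lowerG}, divide by $q\log q$, and let $q\to\infty$. This gives
\[
(1+t)\,\nu\kappa|z|\le s'(\nu|z|+d+1).
\]
Letting $\nu\to\infty$ we obtain \eqref{eq:goal}.

\smallskip
\emph{Case \textbf{H2}.} Here $\kappa=p-1$, by \eqref{eq:kbounds}. There are a constant $C_1$ and infinitely many $(k,j)$ with $0<|\delta(k,j)|\le C_1|k|^{-t}$. For $t=0$, we write $0=\sum\theta_i\lambda_i$ as a convex combination and take $k_i=\lfloor\nu\theta_i\rfloor$ with $\nu\to\infty$.

Replacing variables by others with the same eigenvalue, we can assume that $x_j$ and all the variables in $x^k$ have level $0$ and belong to blocks of size $p$. We apply Lemma~\ref{lem:derivative} with $Z=0$ and $g=x^k\partial_j$. Since $[N,\partial_j]=0$, we have $\ad_N^Jg=(N^Jx^k)\partial_j$. Different values of $J$ give different monomials, because $N$ raises the total level by $1$.

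By \eqref{eq:N}, the flow of $N$ at time $\xi$ takes the first variable of a block of size $p$ to a polynomial in $\xi$, whose leading term is $\xi^{p-1}$ times the last variable. So, for $n=|k|$ and $J=(p-1)n$, the function $N^Jx^k$ is $J!$ times a monomial of degree $n$. Therefore
\[
J!\,(n^t/C_1)^J\le\|W^{[n]}\|\le C^nn^{s'n},
\]
and \eqref{eq:goal} follows by letting $n\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:opt}(B)}

Let $\tau(L)<\infty$, and suppose that $X=L+f$ can be normalized with exponent $b$. We will show that $\Sigma(f)$ is Gevrey-$s'$ for every $s'>1/b$. For $f$ in the residual set above, this forces $b\le1/s(L)$.

Let $\Phi_r$ and $R_r$ be as in Definition~\ref{def:exponent}, and define $g_r$ by
\[
Lx+g_r(x)=\tfrac2r\,(\Phi_r^*X)(rx/2).
\]
The right hand side is holomorphic on $B_2$ and bounded uniformly in $r$. The nonresonant terms of $\Phi_r^*X$ are those of $R_r$. By Cauchy's inequality there are constants $M,C$ such that, for small $r$,
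\[
\|g_r\|\le M,\qquad \|(\Id-\Pi)g_r\|\le\varepsilon_r:=Cr^{-1}\exp(-cr^{-b})\le1 .
\]
By Lemmas~\ref{lem:main} and~\ref{lem:gevrey}(iii), there is a finite $s$ such that $\Sigma(g)$ is Gevrey-$s$ for all $g\in\B$. By Lemma~\ref{lem:baire}, $\|\Sigma(g)^{[m]}\|\le C_2^mm^{sm}$ whenever $\|g\|\le M+1$. For $m\ge2$, the polynomial
\[
\xi\longmapsto\Sigma\big(\Pi g_r+\xi(\Id-\Pi)g_r\big)^{[m]}
\]
vanishes at $\xi=0$ and satisfies this bound for $|\xi|\le1/\varepsilon_r$. The Schwarz lemma gives
\[
\|\Sigma(g_r)^{[m]}\|\le\varepsilon_r\,C_2^mm^{sm},\qquad m\ge2 .
\]

Now take $r=n^{-s'}$. Since $s'b>1$, we have $\sum_{m=2}^n\|\Sigma(g_r)^{[m]}\|\le1$ for large $n$. Undoing the dilation, the $n$-jet $\Sigma_n$ of $\Phi_r^*\Sigma(f)$ is bounded on $B_{r/2}$, uniformly in $n$. Because $|D\Phi_r-\Id|\le1/2$, the map $\Phi_r$ is injective and $\Phi_r(B_{r/2})\supset B_{r/4}$. Hence $(\Phi_r)_*\Sigma_n$ is holomorphic and uniformly bounded on $B_{n^{-s'}/4}$. It has the same $n$-jet as $\Sigma(f)$, so $\Sigma(f)$ is Gevrey-$s'$ by Lemma~\ref{lem:gevrey}(ii). \qed

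\appendix
\section{The exponents for some classical singularities}

We use the customary notation for real matrices: $0^p$ stands for a nilpotent block of size $p$, and $(i\omega)^p$ for a pair of blocks of size $p$ with eigenvalues $\pm i\omega\neq0$. All the matrices below satisfy \textbf{H1}. In the first three rows there are no small divisors, so the Diophantine condition holds with $\tau=0$. In the last row $\omega_1/\omega_2$ is irrational.

\begin{proposition}
For $p\ge1$, the numbers $\kappa(L)$ and $s(L)$ are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
L&\kappa(L)&s(L)\\ \hline
0^p\,i\omega&2p-1&2p-1\\
(i\omega)^p&\frac32p-1&\frac32p-1\\
0\,(i\omega)^2&\frac52&\frac52\\
(i\omega_1)^2\,i\omega_2&2&2(1+\tau(L))
\end{array}
\]
\end{proposition}

\begin{proof}
We write $a_\pm$ for $a_{\pm i\omega}$. For $0^p\,i\omega$, the relation $0+0=0$ forces $a_0\ge p$. So $\kappa\ge2p-1$, and \eqref{eq:kbounds} gives equality.

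For $(i\omega)^p$, the relation $i\omega+i\omega-i\omega=i\omega$ forces $a_++a_-\ge p$. So $\kappa\ge\frac32p-1$, and \eqref{eq:kbounds} with $m=3$ gives equality. The same argument, with $p=2$, applies to $(i\omega_1)^2\,i\omega_2$.

For $0\,(i\omega)^2$, the relation $0+i\omega=i\omega$ forces $a_0\ge2$. Then $i\omega-i\omega=0$ forces $a_++a_-\ge3$, so $\kappa\ge5/2$. Conversely, take $a_0=2$ and $a_\pm=3/2$. The left hand side of \eqref{eq:adm} is always at least $3$, which is enough for $\mu=0$. For $\mu=\pm i\omega$ it must be at least $7/2$. It equals $7/2$ for the only relation with two terms, and it is at least $9/2$ for the others. So this family is admissible, and $\kappa=5/2$.
\end{proof}

In particular, the best exponent in the remainder is $1/3$ for $0^2\,i\omega$, $1/5$ for $0^3\,i\omega$, $1/2$ for $(i\omega)^2$, and $2/5$ for $0\,(i\omega)^2$. The last example shows that $\kappa(L)$ is not determined by $p$ and $m$ alone.

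\end{document}
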